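\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\trho}{\tilde{\rho}}

\begin{document}
\title[A short proof of $3$-mode rigidity]{A short proof of rigidity for
effective Hamiltonians with three Fourier modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the problem of recovering a $\Z^n$-periodic potential $V$ from the
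effective Hamiltonian $\ol H_V$ of $\frac12|p|^2+V(x)$.
Tran and Yu proved that, when $n=2$ and both $V$ and $\tV$ have exactly three
pairwise non-parallel Fourier modes,
\[
\ol H_V\equiv \ol H_{\tV}\quad\iff\quad V(x)=\tV\left(\frac xc+x_0\right)
\]
for a nonzero rational $c$ and a point $x_0$.
We give a short, self-contained proof of this theorem and of its counterpart
in every dimension. The long case analysis at the center of the original proof
is replaced by a comparison of the crossing points of three functions of one
real variable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homogenization and the inverse problem}
Let $V\in C(\R^n)$ be $\Z^n$-periodic. By a theorem of Lions, Papanicolaou and
Varadhan \cite{LPV}, the viscosity solutions of
\[
u^\ep_t+\frac12|Du^\ep|^2+V\left(\frac x\ep\right)=0
\quad\text{in }\R^n\times(0,\infty)
\]
with fixed bounded, uniformly continuous initial data converge, as $\ep\to0$,
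to the solution of $u_t+\ol H_V(Du)=0$. The value $\ol H_V(p)$ of the
effective Hamiltonian is the only constant for which the cell problem
\begin{equation}\label{cell}
\frac12|p+Dv|^2+V(x)=\ol H_V(p)\quad\text{in }\T^n=\R^n/\Z^n
\end{equation}
admits a continuous viscosity solution $v$.

Some information about $V$ is lost in this limit. Let us write $V\sim\tV$ if
there are $c\in\mathbb Q\setminus\{0\}$ and $x_0\in\R^n$ with
\[
V(x)=\tV\left(\frac xc+x_0\right)\quad\text{for all }x\in\R^n.
\]
Two such potentials have the same effective Hamiltonian. The inverse problem
was raised by Luo, Tran and Yu \cite{LTY}, and Tran and Yu \cite{TY} put it in
the following form.

\begin{quest}\label{q}
For which periodic potentials does $\ol H_V\equiv\ol H_{\tV}$ force
$V\sim\tV$?
\end{quest}

In one dimension, $\ol H_V$ records exactly the distribution of $V$
\cite{LTY}. Liu, Tu and Zhang \cite{LTZ} recently extended this to almost
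periodic potentials. In all dimensions, constant potentials are determined by
their effective Hamiltonians \cite{LTY}. For generic local rigidity in the
related setting of standard maps, see Helfter \cite{H}.

Tran and Yu \cite{TY} answered Question \ref{q} for potentials with at most
three pairwise non-parallel modes. To our knowledge, theirs is the only proof
in the literature. The purpose of this paper is to give a simpler one.

\subsection{Main results}
We assume throughout that
\[
{\rm (A)}\quad
\begin{cases}
V=\mu+\sum_{j=1}^mV_j,\qquad V_j(x)=r_j\cos(2\pi k_j\cdot x+\omega_j),\\
\text{with $\mu,\omega_j\in\R$, $r_j>0$, and pairwise non-parallel
$k_j\in\Z^n\setminus\{0\}$;}\\
\text{$\tV$ has the same form, with data
$\tilde\mu,\tilde r_j,\tilde k_j,\tilde\omega_j$ for $1\le j\le m$.}
\end{cases}
\]
To \emph{relabel} a potential is to permute its modes and to replace some of
the pairs $(k_j,\omega_j)$ by $(-k_j,-\omega_j)$. This leaves the function
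unchanged.

\begin{thm}[Tran--Yu]\label{thm:2d}
Let $n=2$ and $m=3$, and assume {\rm (A)}. Then $\ol H_V\equiv\ol H_{\tV}$ if
and only if $V\sim\tV$.
\end{thm}

In general, mutually orthogonal groups of modes can be rescaled separately.
Join two indices $i\ne j$ by an edge when $k_i\cdot k_j\ne0$, and call the
connected components of this graph \emph{blocks}. For a block $B$, put
$V_B=\sum_{j\in B}V_j$ and $\tV_B=\sum_{j\in B}\tV_j$.

\begin{thm}[Tran--Yu]\label{thm:nd}
Let $n\ge1$ and $m\le3$, and assume {\rm (A)}. Then
$\ol H_V\equiv\ol H_{\tV}$ if and only if $\mu=\tilde\mu$ and, after a
relabeling of $\tV$, we have $V_B\sim\tV_B$ for every block $B$.
\end{thm}

\begin{rem}
Theorem \ref{thm:nd} combines Theorems 1.2 and 1.3 of \cite{TY}, with the
equality of the means and the relabeling made explicit. If there is one block,
the condition reads $V\sim\tV$. This covers parts 1.2(3), 1.3(1) and
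1.3(2)(ii) there. If there are several blocks, the $k_j$ are linearly
independent. Then $V_B\sim\tV_B$ means that, after relabeling,
$\tilde r_j=r_j$ and $\tilde k_j=c_Bk_j$ for all $j\in B$ and some rational
$c_B\neq 0$. This covers the remaining parts.
\end{rem}

The overall plan is taken from \cite{TY}. One expands $\ol H_V$ at infinity,
as in \cite{LTY,JTY}. The second coefficient gives the amplitudes and the
directions of the frequencies, the poles of the fourth coefficient give the
ratios of their lengths, and $\max V$ gives the phases. The small divisors
produced by sums of non-orthogonal frequencies are also classical in the study
of non-integrability; see Kozlov and Treshchev \cite{KT}.

We simplify this plan in three places.
\begin{itemize}
\item We do not compute the fourth coefficient. It is a squared norm plus a
term of lower order, and this is enough to locate the poles we need.
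\item We restrict these poles to a line and look at an outermost one
(Lemma \ref{lem:ratio}). This replaces \cite[Lemma 3.2]{TY}, whose proof runs
through several pages of configurations and their linear systems.
\item We recover the phases by contracting a maximizer toward the origin
(Lemma \ref{lem:phase}). This replaces the study of an auxiliary maximum
function in \cite[Lemma 3.3--Corollary 3.5]{TY}. A similar monotonicity in the
phase holds for the maximum modulus of a trinomial; see Neuwirth \cite{N}.
\end{itemize}
Apart from the cell problem \eqref{cell} and the control formula
\eqref{control} below, we use no outside result.

\subsection{Outline of the paper}
Section \ref{sec:prelim} derives the expansion and the information carried by
its coefficients. Theorem \ref{thm:2d} is proved in Section \ref{sec:2d}, and
Theorem \ref{thm:nd} in Section \ref{sec:nd}.

\section{Preliminary: The expansion at infinity and its poles}
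\label{sec:prelim}

\subsection{Settings}
In this section $n$ and $m$ are arbitrary. We write $\langle f\rangle$,
$\|f\|$ and $\hat f(q)$ for the mean, the $L^2$ norm and the Fourier
coefficients of a function $f$ on $\T^n$. We also put
$K=\{\pm k_1,\dots,\pm k_m\}$.

We use the standard control formula (see, for instance, \cite{T})
\begin{equation}\label{control}
\ol H_V(p)=\frac12|p|^2+\lim_{T\to\infty}\ \sup_\gamma\ \frac1T\int_0^T
\Big(V(\gamma)-\frac12|\dot\gamma-p|^2\Big)\,dt,
\end{equation}
where $\gamma$ runs over all absolutely continuous curves $[0,T]\to\R^n$.
It is the Lax--Oleinik formula for the solution of
$w_t+\frac12|p+Dw|^2+V=0$ with zero initial data, which stays within a bounded
distance of $-t\ol H_V(p)$.

Taking $p=0$ and constant curves in \eqref{control}, we see that
\begin{equation}\label{max}
\ol H_V(0)=\max V.
\end{equation}
Next, suppose that $V(x)=\tV(x/c+x_0)$, with $c$ of either sign. The
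substitution $\tilde\gamma(t)=\gamma(ct)/c+x_0$ matches curves on intervals of
length $T$ with curves on intervals of length $T/|c|$, and it preserves the
time average in \eqref{control}. Hence
\begin{equation}\label{invariance}
V\sim\tV\quad\Longrightarrow\quad\ol H_V\equiv\ol H_{\tV}.
\end{equation}

\subsection{The expansion}
Let $\cN$ be the dense set of those $Q\in\R^n$ with $q\cdot Q\ne0$ for all
$q\in\Z^n\setminus\{0\}$. For $Q\in\cN$ and a real trigonometric polynomial
$f$, set
\[
Gf=-\sum_{q\ne0}\hat f(q)\,\frac{q}{q\cdot Q}\,e^{2\pi iq\cdot x}.
\]
This vector field is the gradient of a real trigonometric polynomial, and
$Q\cdot Gf+f=\langle f\rangle$. Define successively $X_j=GF_j$ and
$a_j(Q)=\langle F_j\rangle$, where
\[
F_1=V,\qquad F_2=\tfrac12|X_1|^2,\qquad F_3=X_1\cdot X_2,\qquad
F_4=\tfrac12|X_2|^2+X_1\cdot X_3.
\]
The following expansion comes from \cite{LTY,TY}.

\begin{prop}\label{prop:exp}
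For each $Q\in\cN$, as $\ep\to0^+$,
\[
\ep\ol H_V\left(\frac Q{\sqrt\ep}\right)
=\frac12|Q|^2+\sum_{j=1}^4\ep^ja_j(Q)+O(\ep^5).
\]
In particular, $\ol H_V$ determines the functions $a_1,\dots,a_4$ on $\cN$.
\end{prop}

\begin{proof}
Choose a smooth periodic $\phi$ with
$\sqrt\ep\,D\phi=\sum_{j=1}^4\ep^jX_j$. Uniformly in $x$,
\[
\frac12|Q+\sqrt\ep\,D\phi|^2+\ep V
=\frac12|Q|^2+\sum_{j=1}^4\ep^j(Q\cdot X_j+F_j)+O(\ep^5),
\]
and $Q\cdot X_j+F_j=a_j(Q)$. Let $v$ solve \eqref{cell} with $p=Q/\sqrt\ep$.
The left side is at most $\ep\ol H_V(p)$ at a maximum point of $v-\phi$, and
at least $\ep\ol H_V(p)$ at a minimum point.
\end{proof}

Clearly $a_1=\mu$. Parseval's identity gives
\begin{equation}\label{a2}
a_2(Q)=\frac14\sum_{j=1}^m\frac{r_j^2|k_j|^2}{(k_j\cdot Q)^2}.
\end{equation}
It also gives $\langle X_1\cdot X_3\rangle=\langle GV\cdot GF_3\rangle
=\langle UF_3\rangle$, with $U$ as below. Therefore
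\begin{equation}\label{a4}
a_4(Q)=\frac12\|X_2\|^2+\langle UX_1\cdot X_2\rangle,
\qquad U=\sum_{j=1}^m\frac{|k_j|^2}{(k_j\cdot Q)^2}\,V_j.
\end{equation}

\begin{lem}\label{lem:dir}
If $\ol H_V\equiv\ol H_{\tV}$, then $\tilde\mu=\mu$ and, after a relabeling of
$\tV$,
\[
\tilde r_j=r_j,\qquad \tilde k_j=\alpha_jk_j\quad\text{with rational }
\alpha_j>0\qquad(1\le j\le m).
\]
\end{lem}

\begin{proof}
The means agree because $a_1=\mu$. By \eqref{a2}, the points near which $a_2$
is unbounded form the union of the distinct hyperplanes $k_j^\perp$. So the
two potentials have the same hyperplanes, and we can relabel to get
$\tilde k_j=\alpha_jk_j$ with $\alpha_j>0$. These factors are rational since
the frequencies are integer vectors. Now
\[
\sum_{j=1}^m(r_j^2-\tilde r_j^2)\frac{|k_j|^2}{(k_j\cdot Q)^2}=0
\quad\text{on }\cN.
\]
Letting $Q$ tend to a point of $k_j^\perp$ that lies on none of the other
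hyperplanes, we get $\tilde r_j=r_j$.
\end{proof}

From now on we use this labeling whenever $\ol H_V\equiv\ol H_{\tV}$. The two
potentials then have the same orthogonal pairs of frequencies, and they share
the set
\[
\Omega=\{Q\in\R^n\,:\,k_j\cdot Q\ne0\text{ for }1\le j\le m\}.
\]

\subsection{The poles of the fourth coefficient}

\begin{defn}[Ties]
A point $Q\in\Omega$ is a \emph{tie} for $V$ if
\[
|k_i\cdot Q|=|k_j\cdot Q|\quad\text{for some $i\ne j$ with }k_i\cdot k_j\ne0.
\]
The tie is \emph{simple} if no other pair among the numbers
$|k_1\cdot Q|,\dots,|k_m\cdot Q|$ is equal.
\end{defn}

\begin{lem}\label{lem:tie}
If $\ol H_V\equiv\ol H_{\tV}$, then every simple tie for one of the two
potentials is a tie for the other.
\end{lem}

\begin{proof}
Fix $Q_0\in\Omega$. By Proposition \ref{prop:exp}, it suffices to show that
$a_4$ is bounded on $\cN$ near $Q_0$ if $Q_0$ is not a tie, and unbounded if
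$Q_0$ is a simple tie.

For $Q$ near $Q_0$, the norm $\|UX_1\|$ is bounded, so \eqref{a4} gives
$\big|a_4-\frac12\|X_2\|^2\big|\le C\|X_2\|$. Thus $a_4$ is bounded near $Q_0$
exactly when $\|X_2\|$ is. We have
\[
\|X_2\|^2=\sum_{q\ne0}\frac{|\hat F_2(q)|^2|q|^2}{(q\cdot Q)^2},\qquad
\hat F_2(q)=\frac12\sum_{\substack{k,l\in K\\k+l=q}}
\frac{\hat V(k)\hat V(l)\,(k\cdot l)}{(k\cdot Q)(l\cdot Q)}.
\]
The first sum has finitely many terms, all nonnegative, and each
$\hat F_2(q)$ is a continuous function of $Q\in\Omega$. So only those $q\ne0$
with $q\cdot Q_0=0$ matter. If such a $q$ equals $k+l$ with $k,l\in K$, then
$l\ne\pm k$. Hence
\begin{equation}\label{rep}
k=\pm k_i,\quad l=\pm k_j,\quad\text{where } i\ne j\text{ and }
|k_i\cdot Q_0|=|k_j\cdot Q_0|.
\end{equation}

If $Q_0$ is not a tie, then \eqref{rep} forces $k\cdot l=0$. So $\hat F_2(q)$
vanishes identically for all these $q$, and $\|X_2\|$ is bounded.

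If $Q_0$ is a simple tie with pair $\{i,j\}$, choose the sign in
$q=k_i\pm k_j$ so that $q\cdot Q_0=0$. By \eqref{rep} and the linear
independence of $k_i,k_j$, this is the only way, up to order, to write $q$ as
a sum of two elements of $K$. So $\hat F_2(q)\ne0$ at $Q_0$, and $\|X_2\|$ is
unbounded.
\end{proof}

\section{Proof of Theorem \ref{thm:2d}}\label{sec:2d}

In this section $m=3$ and the vectors $k_1,k_2,k_3$ span a plane. This is
automatic when $n=2$. We allow any $n\ge2$, since the argument is the same and
we need it again in Section \ref{sec:nd}.

\begin{lem}\label{lem:ratio}
If $\ol H_V\equiv\ol H_{\tV}$, then $\alpha_1=\alpha_2=\alpha_3$.
\end{lem}

\begin{proof}
Write $k_3=\beta_1k_1+\beta_2k_2$, where $\beta_1\beta_2\ne0$. For
$s\in\R\setminus\{0,1\}$, choose $Q(s)$ with $\beta_1k_1\cdot Q(s)=s$ and
$\beta_2k_2\cdot Q(s)=1-s$. Then $k_3\cdot Q(s)=1$ and $Q(s)\in\Omega$. With
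$\rho_j=|\beta_j|$, the three numbers $|k_j\cdot Q(s)|$ are
\begin{equation}\label{triple}
\frac{|s|}{\rho_1},\qquad\frac{|1-s|}{\rho_2},\qquad1.
\end{equation}
Up to the common factor $\alpha_3$, the numbers $|\tilde k_j\cdot Q(s)|$ are
given by \eqref{triple} with $\trho_j=\rho_j\alpha_3/\alpha_j$ in place of
$\rho_j$. We must show that $\trho_1=\rho_1$ and $\trho_2=\rho_2$.

We call $s$ a tie when $Q(s)$ is one. We are free to exchange $V$ with $\tV$,
and to exchange the indices $1$ and $2$ (which sends $s$ to $1-s$). Since the
$k_j$ are coplanar and pairwise non-parallel, at most one pair of them is
orthogonal.

\medskip

{\bf Case 1.} One pair is orthogonal. Number the modes so that $k_1\perp k_2$.
The ties for $V$ are then the points $\pm\rho_1$ and $1\pm\rho_2$, with $0$
and $1$ excluded, and likewise for $\tV$.

We may assume that $\rho_1$ is the largest of
$\rho_1,\rho_2,\trho_1,\trho_2$. At $s=-\rho_1$ the second entry of
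\eqref{triple} exceeds $1$, so $-\rho_1$ is a simple tie for $V$. By Lemma
\ref{lem:tie}, it is one of $\pm\trho_1$, $1\pm\trho_2$. As
$1-\trho_2>-\rho_1$, we get $\trho_1=\rho_1$.

If $\rho_2\ne\trho_2$, then one of $1+\rho_2$ and $1+\trho_2$ differs from
$\rho_1$, say the first. Then $1+\rho_2$ is a simple tie for $V$ and is not a
tie for $\tV$. This contradicts Lemma \ref{lem:tie}.

\medskip

{\bf Case 2.} No pair is orthogonal. Suppose that the $\alpha_j$ are not all
equal. Then one of them is strictly smaller than both others or strictly
larger than both others. Number the modes so that it is $\alpha_3$. Using the
two exchanges, we may assume that
\[
\trho_1<\rho_1\qquad\text{and}\qquad\trho_2\le\trho_1.
\]
For $s<0$ we then have $|s|/\trho_1<|1-s|/\trho_2$. Hence $-\trho_1$ is a
simple tie for $\tV$, and $\tV$ has no tie to the left of it.

In particular, $-\rho_1$ is not a tie for $\tV$. It is a tie for $V$, and by
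Lemma \ref{lem:tie} it cannot be simple. So all three entries of
\eqref{triple} agree at $s=-\rho_1$. On $(-\infty,0)$ these entries are three
distinct affine functions, so no two of them agree at any other point there.
Thus $-\trho_1$ is not a tie for $V$, which contradicts Lemma \ref{lem:tie}.
\end{proof}

It remains to recover the phases.

\begin{lem}\label{lem:phase}
Assume that $\tilde\mu=\mu$, and that $\tilde r_j=r_j$ and $\tilde k_j=k_j$
for $j=1,2,3$. If $\max V=\max\tV$, then $V(x)=\tV(\sigma x+x_0)$ for some
$\sigma\in\{-1,1\}$ and $x_0\in\R^n$.
\end{lem}

\begin{proof}
All congruences below are modulo $2\pi$. Choose $\nu\in\Z^3$ with
$\sum_j\nu_jk_j=0$ and $\gcd(\nu_1,\nu_2,\nu_3)=1$. The map
$x\mapsto(2\pi k_j\cdot x)_{j=1}^3$ has range $\nu^\perp$, and
$\nu\cdot\Z^3=\Z$. Therefore, for $\theta\in\R^3$,
\begin{equation}\label{range}
\big(\text{for some $x$, }\ 2\pi k_j\cdot x+\omega_j\equiv\theta_j
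\text{ for all }j\big)\quad\iff\quad\nu\cdot\theta\equiv\nu\cdot\omega.
\end{equation}
The same holds with $\tilde\omega$ in place of $\omega$.

Let $\delta$ and $\tilde\delta$ be the distances from $\nu\cdot\omega$ and
$\nu\cdot\tilde\omega$ to $2\pi\Z$. Suppose that $\tilde\delta<\delta$. Let
$\theta\in[-\pi,\pi]^3$ represent the three phases
$2\pi k_j\cdot x+\omega_j$ at a maximum point $x$ of $V$. By \eqref{range},
$|\nu\cdot\theta|\ge\delta>\tilde\delta$. So $\theta\ne0$, and there is
$t\in(-1,1)$ with $\nu\cdot(t\theta)\equiv\nu\cdot\tilde\omega$. By
\eqref{range} for $\tV$,
\[
\max\tV\ \ge\ \mu+\sum_{j=1}^3r_j\cos(t\theta_j)
\ >\ \mu+\sum_{j=1}^3r_j\cos\theta_j\ =\ \max V,
\]
a contradiction. By symmetry, $\delta=\tilde\delta$.

Hence $\nu\cdot(\sigma\omega)\equiv\nu\cdot\tilde\omega$ for a sign $\sigma$.
Using \eqref{range} for $\tV$ once more, we find $x_0$ with
$2\pi k_j\cdot x_0+\tilde\omega_j\equiv\sigma\omega_j$ for all $j$. Since the
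cosine is even, $\tV(\sigma x+x_0)=V(x)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:2d}}]
One implication is \eqref{invariance}. For the other, let
$\ol H_V\equiv\ol H_{\tV}$. By Lemmas \ref{lem:dir} and \ref{lem:ratio}, there
is a rational $\alpha>0$ such that $x\mapsto\tV(x/\alpha)$ has the same mean,
amplitudes and frequencies as $V$. By \eqref{max}, it also has the same
maximum. Lemma \ref{lem:phase} now gives
\[
V(x)=\tV\left(\frac{x}{\sigma\alpha}+\frac{x_0}{\alpha}\right)
\quad\text{for all }x\in\R^n.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:nd}}\label{sec:nd}

\begin{proof}[{\bf Proof of Theorem \ref{thm:nd}}]
Suppose first that $\ol H_V\equiv\ol H_{\tV}$, and apply Lemma \ref{lem:dir}.

If the $k_j$ are linearly dependent, then $m=3$ and they span a plane. At most
one pair is orthogonal, so there is a single block. Section \ref{sec:2d} gives
$V\sim\tV$, as required.

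If the $k_j$ are linearly independent, we can prescribe the numbers
$k_j\cdot Q$ freely. Given $i\ne j$ with $k_i\cdot k_j\ne0$, take
$k_i\cdot Q=k_j\cdot Q=1$. If there is a third index $l$, take $k_l\cdot Q$
larger than $1$, $\alpha_i/\alpha_l$ and $\alpha_j/\alpha_l$. Then $Q$ is a
simple tie for $V$. By Lemma \ref{lem:tie} it is a tie for $\tV$, and this
forces $\alpha_i=\alpha_j$. So $\alpha_j$ takes a constant value $c_B$ on each
block $B$. By linear independence, there is $x_0$ with
$2\pi\tilde k_j\cdot x_0+\tilde\omega_j=\omega_j$ for all $j$. Then
$V_B(x)=\tV_B(x/c_B+x_0)$ for every $B$.

\medskip

Conversely, suppose that $\mu=\tilde\mu$ and $V_B\sim\tV_B$ for every block.
The spaces $E_B=\operatorname{span}\{k_j:j\in B\}$ are mutually orthogonal,
and both $V_B(x)$ and $\tV_B(x)$ depend only on the projection of $x$ onto
$E_B$. In \eqref{control}, the components of $\gamma$ in the spaces $E_B$ and
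in the orthogonal complement of their sum can be chosen independently, and the
integrand is a sum over these components. A component on which the potential
does not depend contributes zero to the supremum. Therefore
\[
\ol H_V(p)-\frac12|p|^2=\mu+\sum_B\Big(\ol H_{V_B}(p)-\frac12|p|^2\Big),
\]
and the same identity holds for $\tV$. By \eqref{invariance}, the two right
sides agree term by term.
\end{proof}

\begin{rem}
This proof works for every $m$ when $k_1,\dots,k_m$ are linearly independent.
One takes the numbers $k_l\cdot Q$, for $l\ne i,j$, to be large and of widely
different sizes. We make no claim about the conjecture in \cite{TY} that
Theorem \ref{thm:2d} extends to $m>3$.
\end{rem}

\end{document}
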